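\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pfaff}{pf}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\Z}{\mathbb Z}
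\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\calN}{\mathcal N}
\newcommand{\calG}{\mathcal G}
\newcommand{\calT}{\mathcal T}
\newcommand{\gra}{\mathfrak a}
\newcommand{\grc}{\mathfrak c}
\newcommand{\grJ}{\mathfrak J}
\newcommand{\sfF}{\mathsf F}
\newcommand{\sfV}{\mathsf V}
\newcommand{\bO}{\breve O}
\newcommand{\bF}{\breve F}

\begin{document}

\title[Degrees of polarizations]{Degrees of polarizations on superspecial abelian varieties with quaternion action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calO$ be a maximal order, stable under a positive involution, in a totally indefinite quaternion algebra over a totally real field $F$. Xue and Yang asked which superspecial $\calO$-abelian varieties $X$ in characteristic $p$ are principally polarizable. They gave the answer when $p$ is unramified in $F$ with odd residue degrees, $F$ has narrow class number one, and $\dim X>2[F:\Q]$. We remove all three hypotheses. More generally, we determine the degrees of all polarizations on $X$: they are the numbers $\Delta\cdot\Nm(\gra)^4$, where $\Delta$ is given by a closed formula in terms of the Lie algebra of $X$, and $\gra$ runs through the integral ideals of one narrow class. The result extends to hereditary orders in all simple algebras of type C. For arbitrary supersingular varieties we prove a Hasse principle for Pfaffians, and we show by an example that the narrow class group no longer accounts for the global obstruction.
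\end{abstract}

\maketitle

\section{Introduction}

Throughout, abelian varieties are defined over an algebraically closed field $k$ of characteristic $p>0$. We fix a supersingular elliptic curve $E$ and put $\calR\coloneqq\End(E)$, a maximal order in the definite quaternion $\Q$-algebra $D$ of discriminant $p$. The supersingular abelian varieties are those isogenous to a power of $E$, and the superspecial ones are the products of supersingular elliptic curves. A superspecial variety always has principal polarizations, which Ibukiyama, Katsura and Oort \cite{IKO} described by self-dual hermitian $\calR$-lattices. Existence is no longer automatic once the polarization has to respect the action of a quaternion order. Superspecial surfaces with such an action govern the bad reduction of Shimura curves; see Ribet \cite{Ribet} and Terakado, Xue and Yu \cite{TXY2}.

Let $F$ be a totally real field of degree $d$, and let $B$ be a totally indefinite quaternion $F$-algebra with a positive involution $*$. Then $b^*=\gamma\bar b\gamma^{-1}$ for some pure quaternion $\gamma$. At a finite place $v$ ramified in $B$ we put $g_v\coloneqq\ord_{B_v}(\gamma)$, where $\ord_{B_v}$ is the normalized valuation of $B_v$. Let $\calO\subset B$ be a $*$-stable maximal order. An \emph{$\calO$-abelian variety} $(X,\iota)$ is an abelian variety with a ring embedding $\iota:\calO\to\End(X)$. A \emph{polarization on $(X,\iota)$} is a polarization $\lambda:X\to X^\vee$ such that
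\begin{equation}\label{eq:compat}
 \lambda\circ\iota(b^*)=\iota(b)^\vee\circ\lambda,\qquad\forall b\in\calO.
\end{equation}
If $X$ is supersingular, then $\dim X=2dm$ for an integer $m\geq1$. Terakado, Xue and Yu \cite{TXY1} found the values of $m$ for which some principally polarized superspecial $\calO$-abelian variety satisfies the Kottwitz determinant condition. Xue and Yang dropped the determinant condition and asked about an individual variety.

\begin{question}[{\cite[Question~1.3]{XY}}]\label{que}
Which superspecial $\calO$-abelian varieties carry a principal polarization?
\end{question}

Their main result \cite[Theorem~1.5]{XY} assumes that $\calR\otimes O_F$ is a maximal order, that is,
\begin{equation}\label{eq:H}
 \text{all places of $F$ above $p$ are unramified of odd residue degree.}
\end{equation}
Under this hypothesis they attach to $(X,\iota)$ a quadruple $(r_1,r_2,t_1,t_2)$ at each place $v\mid p$ ramified in $B$, and they determine the quadruples of the principally polarized varieties. For $m\geq2$ they show that such quadruples are shared by $h^+(F)$ varieties, exactly one of which is principally polarizable. Here $h^+(F)$ is the order of the narrow class group $\Cl^+(F)$. This settles Question~\ref{que} when \eqref{eq:H} holds, $m\geq2$ and $h^+(F)=1$.

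In this paper we answer Question~\ref{que} for all $p$, $F$ and $m$, including wildly ramified primes and $p=2$. The answer is a special case of a description of the degrees of all polarizations on $(X,\iota)$.

We first introduce the local invariants. For a finite place $v$ of $F$, let $\kappa_v$ be the residue field, let $q_v\coloneqq|\kappa_v|$, and let $e_v\coloneqq\ord_v(p)$, so that $e_v=0$ for $v\nmid p$. Put
\[
 \Theta\coloneqq\{v\mid p : [\kappa_v:\F_p]\text{ is odd}\}.
\]
Let $(X,\iota)$ be superspecial of dimension $2dm$. For $v\mid p$ we choose an embedding $\kappa_v\to k$, and we let $\Lie_v(X)\subseteq\Lie(X)$ be the generalized eigenspace of the character $O_F\to\kappa_v\to k$. As we shall see, it is a direct sum of at most $2m$ uniserial $\calO\otimes k$-modules, each of dimension at most $2e_v$. Let
\[
 l_1\leq l_2\leq\dots\leq l_{2m}
\]
be their dimensions, padded with zeros. For $v\nmid p$ we take all $l_i$ to be zero.

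If $v\in\Theta$ is ramified in $B$, then two simple modules can occur in $\Lie_v(X)$, and we label them by $x\in\Z/2\Z$. For $1\leq j\leq2e_v$, let $\mu_v(x,j)$ be the number of summands of dimension $j$ with simple quotient $x$. We also put $\mu_v(x,0)\coloneqq\mu_v(x+1,2e_v)$. The \emph{defect} of $(X,\iota)$ at $v$ is
\begin{equation}\label{eq:delta}
 \delta_v\coloneqq2\eta_v+
 \begin{dcases*}
 \sum_{\substack{0\leq j\leq2e_v\\ j\equiv g_v\ (2)}}|\mu_v(0,j)-\mu_v(1,j)| & if $v\in\Theta$ ramifies in $B$,\\
 \sum_{i=1}^m|l_i+l_{2m+1-i}-2e_v| & otherwise.
 \end{dcases*}
\end{equation}
Here $\eta_v\coloneqq0$ unless $v$ is ramified in $B$ and $g_v$ is even. In that case $\eta_v\in\{0,1\}$ is the parity of $\mu_v(0,e_v)$ if $v\in\Theta$, and the parity of $m$ if $v\notin\Theta$.

\begin{thm}\label{thm:main-intro}
Let $(X,\iota)$ be any superspecial $\calO$-abelian variety.
\begin{enumerate}[(i),leftmargin=*]
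\item For each polarization $\lambda$ on $(X,\iota)$ there is a nonzero ideal $\gra(\lambda)\subseteq O_F$ such that, for every finite place $v$, the $v$-primary part of the group scheme $\ker\lambda$ has order $q_v^{\delta_v+4\ord_v\gra(\lambda)}$.
\item The ideals $\gra(\lambda)$ are exactly the integral ideals of one narrow class $\grc(X,\iota)\in\Cl^+(F)$. Thus the degrees of the polarizations on $(X,\iota)$ are exactly the numbers
\[
 \Nm(\gra)^4\prod_vq_v^{\delta_v},\qquad \gra\subseteq O_F,\quad[\gra]=\grc(X,\iota).
\]
\item In particular, $(X,\iota)$ is principally polarizable if and only if $\delta_v=0$ for all $v$ and $\grc(X,\iota)$ is trivial.
\end{enumerate}
\end{thm}

The class $\grc(X,\iota)$ can be read off from the kernel of any one polarization, such as the one written down in Lemma~\ref{lem:exist}. Under \eqref{eq:H}, the vanishing of the defects is equivalent to the local conditions of Xue and Yang (Remark~\ref{rem:XY}). Their existence and counting statements take the following form for arbitrary $p$ and $m$.

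\begin{thm}\label{thm:count-intro}
Let $m\geq1$.
\begin{enumerate}[(i),leftmargin=*]
\item A principally polarized superspecial $\calO$-abelian variety of dimension $2dm$ exists if and only if $m$ is even or $g_v$ is odd at every finite place $v\notin\Theta$ ramified in $B$.
\item Let $(X,\iota)$ be superspecial of dimension $2dm$. Let $\calG$ be the set of isomorphism classes of superspecial $\calO$-abelian varieties whose Lie algebra is isomorphic to $\Lie(X)$ over $\calO\otimes k$. Then $\grc:\calG\to\Cl^+(F)$ is surjective, and it is bijective if $m\geq2$. Hence $\calG$ has a principally polarizable member if and only if all $\delta_v$ vanish, and for $m\geq2$ this member is unique.
\item If $m=1$, then $\calG$ is in bijection with the classes of locally principal right ideals $I$ of the totally definite quaternion order $\End_\calO(X)$. The value of $\grc$ on the class of $I$ is $[\Nrd(I)]\,\grc(X,\iota)$.
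\end{enumerate}
\end{thm}

We prove these results for hereditary orders in central simple $F$-algebras of any degree with a positive orthogonal involution (Theorems~\ref{thm:main} and~\ref{thm:genus}), and we list all local invariants that occur. In that generality the defect is the least weight of a perfect matching in an explicit weighted graph. The global step is a Hasse principle for Pfaffians that holds for all supersingular varieties (Theorem~\ref{thm:hasse}). However, ``superspecial'' cannot be weakened to ``supersingular'' in the assertion that the only global obstruction lies in $\Cl^+(F)$. Proposition~\ref{prop:counter} gives a counterexample with $F=\Q$ for every odd $p$.

Xue and Yang classify self-dual hermitian $(\calO,\calR)$-bilattices locally by splitting them into small orthogonal summands. We do not classify forms up to isometry. Instead we pass to the maximal unramified extension, where the forms become alternating matrices with a lower bound on the valuation of each entry. The expansion of the Pfaffian over perfect matchings, familiar from Tutte \cite{Tutte}, then gives its least valuation. The main point is that this valuation, and every larger one, is attained by a Frobenius-invariant form.

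Several ingredients have precedents. If $\calO_v$ is a matrix ring, our classification of unpolarized local objects amounts to that of lattices over the Bass order $\calR\otimes O_{F_v}$, for which see Xue, Yu and Zheng \cite[\S3.1]{XYZ}. Polarized superspecial Dieudonn\'e modules of Hilbert--Blumenthal type at ramified primes were studied by Yu \cite{Yu}. For $m=1$, the class $\grc(X,\iota)$ is the inverse of the class of the polarization module, a notion due to Rapoport \cite{Rap}. The Hasse principle is proved by the usual strong approximation argument for homogeneous spaces (compare \cite{BR}), and the count within a genus follows \cite[\S3.1]{XY}.

The paper is arranged as follows. Section~\ref{sec:local} classifies the Tate modules and superspecial Dieudonn\'e modules with $\calO$-action. Section~\ref{sec:forms} determines the degrees of the forms on them and derives \eqref{eq:delta}. Section~\ref{sec:global} contains the global arguments, the proofs of Theorems~\ref{thm:main-intro} and~\ref{thm:count-intro}, and the counterexample.

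\section{Classification of local lattice pairs}\label{sec:local}
\numberwithin{thm}{subsection}

From now on $B$ is a central simple $F$-algebra of degree $r\geq1$, the involution $*$ is $F$-linear, positive and of orthogonal type, and $\calO\subset B$ is a $*$-stable hereditary $O_F$-order. The setting of the introduction, where $r=2$ and $\calO$ is maximal, will be called the \emph{quaternion case}.

In Sections~\ref{sec:local} and~\ref{sec:forms} we fix a finite place $v$ above a prime $\ell$, possibly $\ell=p$. We abbreviate $O_{F_v},\kappa_v,q_v,e_v$ to $O,\kappa,q,e$, and we fix a uniformizer $\pi$ of $O$. Let $\bar\kappa$ be $k$, with the chosen embedding of $\kappa$, if $v\mid p$, and an algebraic closure of $\kappa$ otherwise. Put $\bO\coloneqq O\otimes_{W(\kappa)}W(\bar\kappa)$ and $\bF\coloneqq\bO[1/\pi]$. Let $\sigma$ be the $O$-automorphism of $\bO$ induced by the $q$-th power map of $\bar\kappa$. The fixed ring of $\sigma^2$ is the ring of integers $O_K$ of the unramified quadratic extension of $F_v$.

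Lang's theorem \cite{Lang} states that $h\mapsto h\,\sigma(h)^{-1}$ is surjective on a connected algebraic group over $\kappa$. We shall also use its standard consequence that
\begin{equation}\label{eq:lang}
 H=H^\sigma\otimes_O\bO
\end{equation}
for every finite free $\bO$-module $H$ with a $\sigma$-semilinear bijection, again written $\sigma$. The same holds with $(\sigma^2,O_K)$ in place of $(\sigma,O)$. For $\bO$-lattices $L'\subseteq L$, the length of $L/L'$ is denoted by $[L:L']$.

\subsection{Pairs of lattices over a hereditary order}\label{ss:pairs}
Write $B_v\otimes_{F_v}\bF=\End_{\bF}(S)$ with $\dim S=r$, and put $\breve\calO\coloneqq\calO_v\otimes_O\bO$. Since $\kappa$ is perfect, the radical $\grJ$ of $\breve\calO$ is obtained from that of $\calO_v$ by extension of scalars. It is therefore projective, and $\breve\calO$ is hereditary. By the structure theory of hereditary orders \cite[\S39]{Reiner}, the ideal $\grJ$ is invertible, and the $\breve\calO$-lattices in $S$ form a chain
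\[
 S_i=\grJ^iS_0\quad(i\in\Z),\qquad S_{i+\epsilon}=\pi S_i,
\]
of some period $\epsilon\geq1$. The $S_i/S_{i+1}$ with $i\in\Z/\epsilon\Z$ are the distinct simple modules. Every $\breve\calO$-lattice is projective and is a direct sum of copies of the $S_i$.

The involution $*$ is adjoint to a nondegenerate symmetric bilinear form $\beta$ on $S$, unique up to a scalar. Duality with respect to $\beta$ reverses the chain, so there is an integer $g$ with
\begin{equation}\label{eq:g}
 S_i^\vee=S_{g-i},\qquad\forall i\in\Z.
\end{equation}
By the Skolem--Noether theorem there is a $\sigma$-semilinear bijection $\phi$ of $S$ commuting with $B_v$. It shifts the chain, say $\phi S_i=S_{i+s}$. The uniqueness of $\beta$ gives $\beta(\phi x,\phi y)=u\,\beta(x,y)^\sigma$ for some $u\in\bF^\times$. Hence $(\phi S_0)^\vee=u^{-1}\phi(S_0^\vee)$, that is, $2s=\epsilon\ord(u)$. After multiplying $\phi$ by a power of $\pi$, we may assume that $s\in\{0,\epsilon/2\}$. If $s=0$, then $B_v$ has a module of dimension $r$ by \eqref{eq:lang}, so it is split.

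\begin{eg}\label{eg:quat}
Consider the quaternion case. If $B_v$ is split, then $\epsilon=1$ and $s=0$. If $B_v$ is division, then $\epsilon=2$ and $s=1$. In the latter case we may take $\beta(x,y)=\det(x,\gamma^{-1}y)$, where $\det$ is a perfect alternating form on $S_0$. Then $S_i^\vee=\gamma S_{-i}$, so $g=g_v$. In both cases $[S_i:S_{i+1}]=2/\epsilon$.
\end{eg}

\begin{defn}
A \emph{pair} consists of two $\breve\calO$-lattices $M,M'$ with $pM\subseteq M'\subseteq M$. We put $N\coloneqq M[1/\pi]$ and call $\dim_{\bF}(N)/r$ the \emph{rank} of the pair. A \emph{Frobenius pair} is a pair together with a $\sigma$-semilinear bijection $\Phi$ of $N$ that commutes with $B_v$ and satisfies
\begin{equation}\label{eq:frob}
 (\Phi M,\Phi M')=\begin{dcases*}(M,M')&if $v\notin\Theta$,\\ (M',pM)&if $v\in\Theta$.\end{dcases*}
\end{equation}
\end{defn}

Let $\calT_v\coloneqq\Z/\epsilon\Z\times\{0,1,\dots,\epsilon e\}$. We call its elements \emph{types}, and we say that the pair $(S_x,S_{x+j})$ has type $(x,j)$. There are two commuting involutions on $\calT_v$, namely $(x,j)^\vee\coloneqq(g-x,\epsilon e-j)$ and
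\begin{equation}\label{eq:theta}
 \theta(x,j)\coloneqq\begin{dcases*}(x+s,\,j)&if $v\notin\Theta$,\\ (x+j+s,\,\epsilon e-j)&if $v\in\Theta$.\end{dcases*}
\end{equation}

The next lemma is a version of the fact that two $p$-adic norms have a common splitting basis \cite{GI}.

\begin{lemma}\label{lem:split}
Every pair is a direct sum of pairs of the form $(S_x,S_{x+j})$. The number $\mu(t)$ of summands of each type $t$ is uniquely determined.
\end{lemma}

\begin{proof}
Suppose that $M\neq0$, and let $j$ be the largest integer with $M'\subseteq\grJ^jM$. Then $0\leq j\leq\epsilon e$. Decompose $M$ into lattices of the chain. By the maximality of $j$, one of the projections $M\to S_x$ maps $M'$ onto $S_{x+j}$. As $S_{x+j}$ is projective, this surjection has a section $\varsigma:S_{x+j}\to M'$. Its extension to $S$ satisfies
\[
 \varsigma(S_x)=\grJ^{-j}\varsigma(S_{x+j})\subseteq\grJ^{-j}M'\subseteq M.
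\]
Thus $(S_x,S_{x+j})$ is a direct summand of $(M,M')$, and the decomposition follows by induction.

For $j>0$, the number $\mu(x,j)$ is the multiplicity of the uniserial module $S_x/S_{x+j}$ as a summand of $M/M'$. The sum $\sum_{j\geq0}\mu(x,j)$ is the multiplicity of $S_x/S_{x+1}$ in $M/\grJ M$. This gives uniqueness.
\end{proof}

Following the terminology of \cite{XY}, we call $\mu:\calT_v\to\Z_{\geq0}$ the \emph{structural invariant} of the pair.

A $\theta$-invariant function $\mu$ is realized by the following Frobenius pair. Take a family of types $t_a=(x_a,j_a)$, indexed by a finite set $I$, in which each $t$ occurs $\mu(t)$ times. Lift the $x_a$ to integers in any way. Choose an involution $a\mapsto\bar a$ of $I$ with $t_{\bar a}=\theta t_a$, and with $\bar a=a$ whenever $\theta t_a=t_a$. Let $U$ be an $\bF$-vector space with basis $(u_a)_{a\in I}$, and put
\begin{equation}\label{eq:standard}
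\begin{gathered}
 M=\bigoplus_aS_{x_a}\otimes u_a,\qquad M'=\bigoplus_aS_{x_a+j_a}\otimes u_a,\\
 \Phi(y\otimes u_a)=\pi^{i_a}\phi(y)\otimes u_{\bar a}.
\end{gathered}
\end{equation}
Here $i_a$ is the integer for which $x_a+s+\epsilon i_a$ equals $x_{\bar a}$ if $v\notin\Theta$, and $x_{\bar a}+j_{\bar a}$ if $v\in\Theta$. By \eqref{eq:theta}, this integer exists and \eqref{eq:frob} holds.

\begin{thm}\label{thm:class}
The structural invariant is a bijection from the isomorphism classes of Frobenius pairs to the $\theta$-invariant functions $\calT_v\to\Z_{\geq0}$. In particular, every Frobenius pair has the form \eqref{eq:standard}.
\end{thm}

\begin{proof}
The map $\Phi$ carries a lattice isomorphic to $S_i$ to one isomorphic to $S_{i+s}$. Moreover, $(M,M')$ equals $(\Phi M,\Phi M')$ if $v\notin\Theta$, and $(p^{-1}\Phi M',\Phi M)$ if $v\in\Theta$. A decomposition as in Lemma~\ref{lem:split} therefore yields a second one, in which each type $t$ is replaced by $\theta t$. So $\mu$ is $\theta$-invariant.

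It remains to compare two Frobenius structures $\Phi_1,\Phi_2$ on the same pair. Let $\breve\Lambda$ be the endomorphism ring of the pair. It has the semilinear automorphism $\sigma(h)\coloneqq\Phi_1h\Phi_1^{-1}$, and $\Phi_2=y\Phi_1$ with $y\in\breve\Lambda^\times$. An isomorphism between the two structures is a unit $h\in\breve\Lambda$ with $h=y\,\sigma(h)$. By \eqref{eq:lang}, the units of $\breve\Lambda/\pi\breve\Lambda$ are the points of a connected algebraic group over $\kappa$. Lang's theorem gives a unit that solves the equation modulo $\pi$. It lifts to an exact solution by \eqref{eq:lang}, applied to the semilinear bijection $h\mapsto y\,\sigma(h)$.
\end{proof}

\subsection{Tate modules and superspecial Dieudonn\'e modules}\label{ss:dieu}
We use covariant Dieudonn\'e modules over $W\coloneqq W(k)$; see \cite[\S5]{LO}. An abelian variety with Dieudonn\'e module $T$ has Lie algebra $T/\sfV T$. It is superspecial if and only if $\sfF T=\sfV T$, by \cite[Theorem~2]{Oort}.

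By a \emph{local object} at $v$ we mean an $\calO_v$-lattice $T$ if $v\nmid p$, and a Dieudonn\'e module $T$ with an $\calO_v$-action and $\sfF T=\sfV T$ if $v\mid p$. A \emph{form} on $T$ is an alternating bilinear form with values in $\Z_\ell$, respectively $W$, such that $\langle bx,y\rangle=\langle x,b^*y\rangle$ for $b\in\calO_v$. If $v\mid p$, we also require $\langle\sfF x,\sfF y\rangle=p\langle x,y\rangle^{\mathrm{Fr}}$, where $\mathrm{Fr}$ is the absolute Frobenius of $W$. The \emph{degree} of a nondegenerate form is $\ell^i$, where $i$ is the length of the cokernel of the induced map from $T$ to its dual.

For a Frobenius pair, let $\breve\calN$ be the $\bO$-module of alternating $\bF$-bilinear forms $\psi$ on $N$ such that
\begin{equation}\label{eq:forms}
 \psi(bx,y)=\psi(x,b^*y),\qquad\psi(M,M)\subseteq\bO,\qquad\psi(M',M')\subseteq p\bO.
\end{equation}
Put $p_0\coloneqq p$ if $v\in\Theta$ and $p_0\coloneqq1$ otherwise. By \eqref{eq:frob}, the rule
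\[
 (\sigma\psi)(x,y)\coloneqq p_0\,\psi(\Phi^{-1}x,\Phi^{-1}y)^\sigma
\]
defines a semilinear bijection of $\breve\calN$. Let $\calN$ be its module of fixed points. For nondegenerate $\psi\in\breve\calN$, we take duals with respect to $\psi$ and put
\[
 \nu(\psi)\coloneqq\tfrac12\bigl([M^\vee:M]+[p(M')^\vee:M']\bigr).
\]

\begin{prop}\label{prop:equiv}
The category of local objects at $v$ is equivalent to that of Frobenius pairs. The forms on a local object $T$ correspond to the elements $\psi\in\calN$, and the degree of a nondegenerate form is $q^{\nu(\psi)}$. If $v\mid p$, then $M/M'$ is the part of $T/\sfV T$ on which $W(\kappa)$ acts through the chosen embedding $\kappa\to k$.
\end{prop}

\begin{proof}
Let $\partial\in F_v$ generate the different of $F_v/\Q_\ell$. If $v\nmid p$, put $M=M'=T\otimes_O\bO$ and $\Phi=1\otimes\sigma$. This is an equivalence by \eqref{eq:lang}. A form on $T$ is uniquely $\Tr_{F_v/\Q_\ell}(\partial^{-1}\psi)$ with $\psi\in\calN$, and the two forms give the same dual lattice. This proves the proposition for $v\nmid p$.

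Let $v\mid p$ and $q=p^f$. The action of $W(\kappa)$ gives a decomposition $T=\bigoplus_{i\in\Z/f\Z}T_i$, where $T_0$ belongs to the chosen embedding and $\sfF T_i\subseteq T_{i+1}$. Put
\[
 M\coloneqq T_0,\qquad M'\coloneqq\sfF T_{-1}=\sfV T_1,\qquad\Phi\coloneqq p^{-\lfloor f/2\rfloor}\sfF^f.
\]
The description of $M/M'$ is clear. The condition $\sfF T=\sfV T$ means that $\sfF^2T_i=pT_{i+2}$. Hence
\begin{equation}\label{eq:Ti}
 T_{2i}=p^{-i}\sfF^{2i}M,\qquad T_{2i-1}=p^{-i}\sfF^{2i-1}M',\qquad\forall i\in\Z.
\end{equation}
In these terms the equalities $T_f=T_0$ and $T_{f-1}=T_{-1}$ are precisely \eqref{eq:frob}.

Conversely, a Frobenius pair defines an isocrystal $\bigoplus_{i=0}^{f-1}\sfF^iN$ with $B_v$-action, in which $\sfF^f$ acts on $N$ as $p^{\lfloor f/2\rfloor}\Phi$. By \eqref{eq:frob}, the lattices $T_i$ defined by \eqref{eq:Ti} depend only on $i$ modulo $f$. They satisfy $\sfF T_i\subseteq T_{i+1}$ and $\sfF^2T_i=pT_{i+2}$, so their sum is a local object. The two constructions are functorial and inverse to each other.

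Since $*$ fixes $O$, the $T_i$ are mutually orthogonal for any form. A form on $T[1/p]$ is therefore determined by its restriction to $N$, on which the Frobenius condition imposes only compatibility with $\sfF^f$. Write this restriction as $\Tr_{\bF/W[1/p]}(\partial^{-1}\psi)$. The compatibility becomes $\psi(\Phi x,\Phi y)=p_0\,\psi(x,y)^\sigma$.

By \eqref{eq:Ti}, the form on $T_{2i}$ is a Frobenius twist of the form on $M$, and the form on $T_{2i-1}$ is a Frobenius twist of $p^{-1}$ times the form on $M'$. So the form is integral on $T$ if and only if $\psi\in\calN$. The length of $T_i^\vee/T_i$ is $[M^\vee:M]$ for even $i$ and $[p(M')^\vee:M']$ for odd $i$. Summing over $0\leq i<2f$ and dividing by two, we find that $T^\vee/T$ has length $f\nu(\psi)$.
\end{proof}

\section{Alternating forms on local lattice pairs}\label{sec:forms}

In this section $(M,M',\Phi)$ is a Frobenius pair of even rank $2m>0$, written as in \eqref{eq:standard}. Its endomorphisms have the form $1\otimes h$ with $h\in\End_{\bF}(U)$. By \eqref{eq:lang} they form an order $\Lambda_v$ in a central simple $F_v$-algebra, and $\Nrd(1\otimes h)=\det h$.

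\subsection{Pfaffians and perfect matchings}
For types $t=(x,j)$ and $t'=(x',j')$, with $x$ and $x'$ lifted to $\Z$, put
\begin{equation}\label{eq:zc}
 z\coloneqq x+x'-g+\min(0,\,j+j'-\epsilon e),\qquad c\coloneqq-\lfloor z/\epsilon\rfloor.
\end{equation}
Thus $c$ is the least integer with $S_{x+\epsilon c}\subseteq S_{g-x'}$ and $S_{x+j+\epsilon c}\subseteq S_{g+\epsilon e-x'-j'}$. We define the \emph{weight}
\begin{equation}\label{eq:w}
 w(t,t')\coloneqq[S_{g-x'}:S_{x+\epsilon c}]+[S_{g+\epsilon e-x'-j'}:S_{x+j+\epsilon c}].
\end{equation}
This nonnegative integer does not depend on the lifts, and it is symmetric by \eqref{eq:g}. It vanishes if and only if $t'=t^\vee$.

For distinct $a,b\in I$, let $z_{ab},c_{ab},w_{ab}$ be these quantities for $t_a$ and $t_b$. A \emph{perfect matching} $\Gamma$ is a partition of $I$ into two-element subsets, called its edges. Let $c(\Gamma)$ and $w(\Gamma)$ be the sums of $c_{ab}$ and $w_{ab}$ over the edges of $\Gamma$. The \emph{defect} of the structural invariant $\mu$ is
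\[
 \delta(\mu)\coloneqq\min_\Gamma w(\Gamma).
\]
In particular, $\delta(\mu)=0$ if and only if
\begin{equation}\label{eq:zero}
 \mu(t)=\mu(t^\vee)\text{ for all $t$,\quad and $\mu(t)$ is even whenever $t=t^\vee$.}
\end{equation}

\begin{thm}\label{thm:local}
The following statements hold.
\begin{enumerate}[(i),leftmargin=*]
\item The weights of all perfect matchings are congruent modulo $2r$.
\item The values of $\nu$ on the nondegenerate elements of $\calN$ are exactly the integers $\delta(\mu)+2ri$ with $i\geq0$. In particular, the corresponding local object has a perfect form if and only if \eqref{eq:zero} holds.
\item We have $\Nrd(\Lambda_v^\times)=O^\times$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: a formula for $\nu$.}
The alternating forms on $S\otimes U$ that satisfy the first condition of \eqref{eq:forms} are the forms $\psi=\beta\otimes\omega$ with $\omega$ alternating on $U$. By \eqref{eq:g} and \eqref{eq:zc},
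\begin{equation}\label{eq:tiled}
 \beta\otimes\omega\in\breve\calN\iff\ord\omega(u_a,u_b)\geq c_{ab}\quad\text{for all }a\neq b.
\end{equation}
Order $I$, and let $\pfaff(\psi)$ be the Pfaffian of the matrix $(\omega(u_a,u_b))$. In any fixed basis of $N$, the Gram determinant of $\psi$ is a constant multiple of $\pfaff(\psi)^{2r}$. Hence there is a constant $C$ with
\begin{equation}\label{eq:nu-pf}
 \nu(\psi)=2r\ord\pfaff(\psi)+C
\end{equation}
for all nondegenerate $\psi\in\breve\calN$.

Given a perfect matching $\Gamma$, take $\omega(u_a,u_b)=\pm\pi^{c_{ab}}$ on its edges and $\omega(u_a,u_b)=0$ elsewhere. For an edge $\{a,b\}$, the $a$-th components of $M^\vee$ and $p(M')^\vee$ are $\pi^{-c_{ab}}S_{g-x_b}$ and $\pi^{-c_{ab}}S_{g+\epsilon e-x_b-j_b}$. So this form has $\nu=w(\Gamma)$, and \eqref{eq:nu-pf} gives $w(\Gamma)=2r\,c(\Gamma)+C$. This proves (i).

Put $c_0\coloneqq\min_\Gamma c(\Gamma)$. Statement (ii) now says that the valuations of the nonzero values of $\pfaff$ on $\calN$ are exactly the integers $\geq c_0$.

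\emph{Step 2: the least valuation on $\calN$ is $c_0$.}
By \eqref{eq:tiled}, $\breve\calN$ is a direct sum of modules of rank one, indexed by the two-element subsets $\xi=\{a,b\}$ of $I$. By \eqref{eq:standard}, $\sigma$ maps the summand for $\xi$ onto that for $\bar\xi\coloneqq\{\bar a,\bar b\}$. Applying \eqref{eq:lang} for $\sigma$ or $\sigma^2$, we choose generators $\psi_\xi$ with $\sigma\psi_\xi=\psi_{\bar\xi}$. Then $\calN$ consists of the sums $\sum y_\xi\psi_\xi$ with $y_\xi\in\bO$ and $y_{\bar\xi}=y_\xi^\sigma$. The expansion of the Pfaffian reads
\[
 \pfaff\Bigl(\sum_\xi y_\xi\psi_\xi\Bigr)=\sum_\Gamma C_\Gamma\prod_{\xi\in\Gamma}y_\xi,\qquad\ord C_\Gamma=c(\Gamma).
\]
So $\ord\pfaff\geq c_0$ on $\calN$. The reduction $P$ of $\pi^{-c_0}\pfaff$ modulo $\pi$ is a nonzero polynomial over $\bar\kappa$, of degree at most one in each $y_\xi$.

Choose a representative $\xi$ of each orbit $\{\xi,\bar\xi\}$. If $\bar\xi=\xi$, the residue of $y_\xi$ is an arbitrary element of $\F_q$. If $\bar\xi\neq\xi$, it is an arbitrary element of $\F_{q^2}$, and we substitute $y_\xi^q$ for $y_{\bar\xi}$ in $P$. The exponents $0,1,q,q+1$ are distinct, so distinct monomials stay distinct and the resulting polynomial is nonzero. Its degree is at most $1<q$ in each variable ranging over $\F_q$, and at most $q+1<q^2$ in each variable ranging over $\F_{q^2}$. It therefore takes a nonzero value, and the valuation $c_0$ is attained.

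\emph{Step 3: every larger valuation is attained.}
Pulling back a form by $1\otimes h\in\Lambda_v$ preserves $\calN$ and multiplies $\pfaff$ by $\det h$. So we are done if $\Lambda_v$ contains an element with $\ord\det h=1$.

If $\bar a=a$ for some $a$, let $h$ multiply $u_a$ by $\pi$ and fix the other basis vectors. From now on suppose that no index is fixed, and pick any $a\in I$.

If $v\notin\Theta$, then $s=\epsilon/2$ and $j_{\bar a}=j_a$. We may choose the lifts so that $x_{\bar a}=x_a+s$, which gives $i_a=0$ and $i_{\bar a}=-1$. Define $h$ by $u_a\mapsto\pi u_{\bar a}$ and $u_{\bar a}\mapsto u_a$, fixing the other basis vectors. Then $1\otimes h$ preserves $M$ and $M'$ and commutes with $\Phi$, and $\det h=-\pi$.

If $v\in\Theta$, we argue differently. We claim that some perfect matching $\Gamma'$ containing $\{a,\bar a\}$ has $c(\Gamma')\leq c_0+1$. Take $\Gamma$ with $c(\Gamma)=c_0$. If $\{a,\bar a\}\notin\Gamma$, replace its edges $\{a,b\}$ and $\{\bar a,b'\}$ by $\{a,\bar a\}$ and $\{b,b'\}$. As $j_a+j_{\bar a}=\epsilon e$, we have
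\[
 j_b+j_{b'}-\epsilon e=(j_a+j_b-\epsilon e)+(j_{\bar a}+j_{b'}-\epsilon e).
\]
The function $\min(0,\cdot)$ is superadditive, so $z_{a\bar a}+z_{bb'}\geq z_{ab}+z_{\bar ab'}$. Dividing by $\epsilon$ and taking integer parts gives $c_{a\bar a}+c_{bb'}\leq c_{ab}+c_{\bar ab'}+1$, which proves the claim.

Our Frobenius pair is the direct sum of the Frobenius pairs indexed by $\{a,\bar a\}$ and by its (possibly empty) complement. Step~2, applied to each of them, gives an orthogonal sum $\psi_1\oplus\psi_2\in\calN$ whose Pfaffian has valuation at most $c(\Gamma')\leq c_0+1$. The forms $\pi^i\psi_1\oplus\psi_2$ with $i\geq0$ then realize every valuation $\geq c_0+1$. This proves (ii).

\emph{Step 4: units.}
A diagonal matrix with entries $y_a\in\bO^\times$ such that $y_{\bar a}=y_a^\sigma$ defines a unit of $\Lambda_v$. The determinants of these matrices fill $O^\times$, because the norm $O_K^\times\to O^\times$ is surjective. This proves (iii).
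\end{proof}

\subsection{The defect in the quaternion case}
We now solve the matching problem in the situation of Example~\ref{eg:quat}. Put $l_a\coloneqq2j_a/\epsilon$, and number $I=\{1,\dots,2m\}$ so that $l_1\leq\dots\leq l_{2m}$. The uniserial summand $S_{x_a}/S_{x_a+j_a}$ of $M/M'$ has dimension $l_a$. By Proposition~\ref{prop:equiv} and the $\theta$-invariance of $\mu$, the notation $l_a$ and $\mu(x,j)$ agrees with that of the introduction. Formula \eqref{eq:w} becomes
\begin{equation}\label{eq:wquat}
 w_{ab}=|l_a+l_b-2e|+2\rho_{ab},
\end{equation}
where $\rho_{ab}=0$ if $B_v$ is split, and $\rho_{ab}\in\{0,1\}$ is the parity of $z_{ab}$ if $B_v$ is division.

\begin{prop}\label{prop:formula}
In the quaternion case, $\delta(\mu)$ is the number $\delta_v$ of \eqref{eq:delta}.
\end{prop}

\begin{proof}
Write $\delta_v=2\eta_v+\delta'$, where $\delta'$ is the sum in \eqref{eq:delta}. All weights of perfect matchings are congruent modulo $4$ by Theorem~\ref{thm:local}(i). It therefore suffices to show that every perfect matching has weight at least $\delta'$, and that one of them has weight $\delta'+2\eta_v$.

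\emph{Case 1: $B_v$ is split, or $v\notin\Theta$.}
The $\ell^1$-distance between rearrangements of two real sequences is least when both are increasing. Apply this to $(l_a)$ and $(2e-l_a)$. With \eqref{eq:wquat}, it gives $w(\Gamma)\geq\delta'$ for every $\Gamma$. If $B_v$ is split, joining $a$ to $2m+1-a$ gives equality.

If $B_v$ is division, then $\theta(x,j)=(x+1,j)$. We may thus assume that each block $\{2i-1,2i\}$ consists of two types $(0,j)$ and $(1,j)$. For $i<m+1-i$ there are two ways to match block $i$ with block $m+1-i$, and one of them has $\rho=0$ on both edges. If $m$ is odd, we join the two indices of the middle block. On this edge $z\equiv1-g\pmod2$, so $\rho=\eta_v$. The total weight is $\delta'+2\eta_v$.

\emph{Case 2: $B_v$ is division and $v\in\Theta$.}
For $t=(x,j)$ we have $\theta(t^\vee)=(x+g+j+1,j)$. So $\mu(t^\vee)$ equals $\mu(t)$ if $j\not\equiv g\pmod2$, and $\mu(x+1,j)$ if $j\equiv g\pmod2$. Let $\chi(t)\in\{0,\pm1\}$ be the sign of $\mu(t)-\mu(t^\vee)$. Then
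\[
 \delta'=\frac12\sum_t|\mu(t)-\mu(t^\vee)|=\sum_{a\in I}\chi(t_a).
\]
We claim that $w_{ab}\geq\chi(t_a)+\chi(t_b)$. If $w_{ab}=0$, then $t_b=t_a^\vee$ and the right side is zero. If $w_{ab}=1$, then $j_a\not\equiv j_b\pmod2$, so one of the two signs is zero. If $w_{ab}\geq2$, there is nothing to prove. Summing over the edges gives $w(\Gamma)\geq\delta'$.

For the construction, note that $\mu(0,e)\equiv\mu(1,e)\pmod2$, since $\theta$ exchanges $j$ with $2e-j$ and $|I|$ is even. Join indices of dual types by edges of weight zero for as long as possible. Of each type $t\neq t^\vee$ there remain $\max(0,\mu(t)-\mu(t^\vee))$ indices. These are $\delta'$ indices in total. Their types satisfy $j\equiv g\pmod2$ and form a $\theta$-stable multiset.

We match these indices so that each edge joins a type $t$ to $\theta t$. This is also possible when $\theta t=t$, for then $j=e$, and the number of remaining indices of type $t$ is $0$ or $|\mu(0,e)-\mu(1,e)|$, which is even. On each of these edges $z\equiv j+1-g\equiv1\pmod2$, so the edge has weight $2$. Together they contribute $\delta'$.

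Self-dual types exist only for even $g$, and they are $(0,e)$ and $(1,e)$. If $\eta_v=0$, no index of a self-dual type remains. If $\eta_v=1$, one index of each remains, and the edge between them has weight $2$. The total weight is again $\delta'+2\eta_v$.
\end{proof}

\section{Polarizations on superspecial abelian varieties}\label{sec:global}

\subsection{A Hasse principle for Pfaffians}\label{ss:hasse}
In this subsection $(X,\iota)$ is any supersingular $\calO$-abelian variety, and we do not use that $\calO$ is hereditary. We omit $\iota$ from the formulas.

The algebra $B$ is split at the real places, and its Brauer class has order at most two. Hence $B\otimes_\Q D^{\mathrm{opp}}\simeq\Mat_r(B')$ for a totally definite quaternion $F$-algebra $B'$. The space $\Hom(E,X)\otimes\Q$ is a module over this algebra, whose simple module has $D$-rank $rd$. It follows that $\dim X=rdm$ for an integer $m\geq1$, that each $m$ corresponds to exactly one isogeny class with $B$-action, and that
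\[
 A\coloneqq\End_\calO(X)\otimes\Q\simeq\Mat_m(B').
\]

Put $\Lambda\coloneqq\End_\calO(X)$. Let $\calN(X)$ be the $O_F$-lattice of symmetric homomorphisms $X\to X^\vee$ that satisfy \eqref{eq:compat}. Let $T_v(X)$ be the $v$-component of the Tate module if $v\nmid p$, and of the Dieudonn\'e module if $v\mid p$. For supersingular $X$ and $Y$ and every prime $\ell$, the map
\[
 \Hom(X,Y)\otimes\Z_\ell\to\Hom(X[\ell^\infty],Y[\ell^\infty])
\]
is bijective, since it is injective with torsion-free cokernel and the two ranks agree. Thus the completion $\Lambda_v$ is the endomorphism ring of $T_v(X)$, and $\calN(X)_v$ is the module of forms on $T_v(X)$, defined as in Section~\ref{ss:dieu}. For an isogeny $\lambda\in\calN(X)$, the degree of the form at $v$ is the order of the $v$-primary part of $\ker\lambda$.

The following fact is well known; compare \cite[\S9]{Kottwitz}.

\begin{lemma}\label{lem:exist}
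There is a polarization on $(X,\iota)$.
\end{lemma}

\begin{proof}
Let $\lambda'$ be any polarization of $X$. Choose a $\Q$-basis $b_1=1,b_2,\dots$ of $B$ that is orthogonal for the positive definite form $(x,y)\coloneqq\Tr_{B/\Q}(xy^*)$, and put
\[
 \lambda\coloneqq\sum_i(b_i,b_i)^{-1}\,b_i^\vee\lambda'b_i.
\]
Right multiplications by $b$ and $b^*$ are adjoint for this form, whence $b^\vee\lambda=\lambda b^*$. The first summand is ample and the others are nef. So a positive multiple of $\lambda$ is a polarization on $(X,\iota)$.
\end{proof}

Fix such a polarization $\lambda_0$. Its Rosati involution restricts to a positive $F$-linear involution on $A$, which is symplectic because $A\otimes\R\simeq\Mat_m(\mathbb H)^d$. The map $\lambda\mapsto\lambda_0^{-1}\lambda$ identifies $\calN(X)\otimes\Q$ with the symmetric elements of $A$. The Pfaffian norm \cite[\S2.A]{KMRT} therefore gives a homogeneous polynomial $\Pf$ of degree $m$ on the $F$-vector space $\calN(X)\otimes\Q$, with $\Pf(\lambda_0)=1$ and
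\begin{equation}\label{eq:Pf}
 \Pf(\lambda)^2=\Nrd(\lambda_0^{-1}\lambda),\qquad\Pf(h^\vee\lambda h)=\Nrd(h)\Pf(\lambda),\quad\forall h\in A.
\end{equation}
If $\lambda$ is a polarization, then $\lambda_0^{-1}\lambda$ has positive eigenvalues at every real place \cite[\S21]{Mumford}, so $\Pf(\lambda)$ is totally positive.

We shall use two classical theorems. By the norm theorem of Hasse, Schilling and Maass \cite[Theorem~33.15]{Reiner}, $\Nrd(A^\times)$ is the group of totally positive elements of $F$. If $m\geq2$, the simply connected group $\SL_1(A)$ is noncompact at infinity. Its rational points are then dense in its finite adelic points, by strong approximation \cite[Theorem~7.12]{PR}.

\begin{thm}\label{thm:hasse}
Let $(X,\iota)$ be supersingular, and let $\alpha\in F$ be totally positive. There is a polarization $\lambda$ on $(X,\iota)$ with $\Pf(\lambda)=\alpha$ if and only if, for every finite place $v$, there is $\lambda_v\in\calN(X)_v$ with $\Pf(\lambda_v)=\alpha$.
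\end{thm}

\begin{proof}
Necessity is clear. For sufficiency, choose $h\in A^\times$ with $\Nrd(h)=\alpha$, and put $\lambda_1\coloneqq h^\vee\lambda_0h$. This is a positive rational multiple of a polarization, and $\Pf(\lambda_1)=\alpha$. If $m=1$, then $\calN(X)\otimes\Q=F\lambda_0$ and $\Pf$ is linear. So $\lambda_1=\lambda_v$ for all $v$, and $\lambda_1\in\calN(X)$ is the required polarization.

Let $m\geq2$. The $A_v^\times$-orbits of nondegenerate elements of $\calN(X)_v\otimes\Q$ correspond to the isometry classes of symplectic spaces of dimension $2m$ if $B'_v$ is split, and to those of hermitian spaces of rank $m$ over $B'_v$ otherwise. In both cases there is only one class; see \cite[Theorem~3.1]{Jac} for the second. Hence $\lambda_v=h_v^\vee\lambda_1h_v$ for some $h_v\in A_v^\times$, and $\Nrd(h_v)=1$ by \eqref{eq:Pf}. The open set
\[
 \{y\in\SL_1(A_v): y^\vee\lambda_1y\in\calN(X)_v\}
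\]
is thus nonempty for every $v$. For almost all $v$ it contains $\SL_1(A_v)\cap\Lambda_v$. Strong approximation gives $y\in\SL_1(A)$ lying in all these sets. Then $y^\vee\lambda_1y$ lies in $\calN(X)$ and is a positive rational multiple of a polarization. It is therefore a polarization, and its Pfaffian is $\alpha$.
\end{proof}

\subsection{Degrees of polarizations and the narrow class invariant}
Suppose now that $(X,\iota)$ is superspecial of dimension $rdm$. Each $T_v(X)$ is a local object. Its Frobenius pair has $\dim_{\bF}N=2\dim(X)/d$, and so has rank $2m$. Let $\mu_v$ be its structural invariant, and put $\delta_v\coloneqq\delta(\mu_v)$. We write $\nu_v$ for the function $\nu$ on $\calN(X)_v$. By \eqref{eq:nu-pf} and \eqref{eq:Pf},
\begin{equation}\label{eq:nu-Pf}
 \nu_v(\lambda)=\nu_v(\lambda_0)+2r\ord_v\Pf(\lambda)
\end{equation}
for every nondegenerate $\lambda\in\calN(X)_v$. We can now prove the main theorem in its general form.

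\begin{thm}\label{thm:main}
For each polarization $\lambda$ on $(X,\iota)$ there is a nonzero ideal $\gra(\lambda)\subseteq O_F$ such that the $v$-primary part of $\ker\lambda$ has order $q_v^{\delta_v+2r\ord_v\gra(\lambda)}$ for all $v$. The ideals $\gra(\lambda)$ are exactly the integral ideals of one narrow class $\grc(X,\iota)$. In particular, $(X,\iota)$ is principally polarizable if and only if every $\mu_v$ satisfies \eqref{eq:zero} and $\grc(X,\iota)$ is trivial.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:equiv}, the order in question is $q_v^{\nu_v(\lambda)}$. By Theorem~\ref{thm:local}(ii), the numbers $(\nu_v(\lambda)-\delta_v)/2r$ are nonnegative integers. They vanish whenever $\nu_v(\lambda)=0$, hence for almost all $v$, so they define an ideal $\gra(\lambda)$. Equation \eqref{eq:nu-Pf} gives
\[
 \gra(\lambda)=\Pf(\lambda)\,\gra(\lambda_0).
\]
Since $\Pf(\lambda)$ is totally positive, the narrow class of $\gra(\lambda)$ is independent of $\lambda$.

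Conversely, let $\gra=\alpha\,\gra(\lambda_0)$ be integral, with $\alpha$ totally positive. For each $v$, Theorem~\ref{thm:local}(ii) provides $\lambda_v\in\calN(X)_v$ with $\nu_v(\lambda_v)=\delta_v+2r\ord_v\gra$. Then $\ord_v\Pf(\lambda_v)=\ord_v\alpha$ by \eqref{eq:nu-Pf}. Using Theorem~\ref{thm:local}(iii), we pull back $\lambda_v$ by a unit of $\Lambda_v$ to achieve $\Pf(\lambda_v)=\alpha$. Theorem~\ref{thm:hasse} now gives a polarization $\lambda$ with $\Pf(\lambda)=\alpha$, and so $\gra(\lambda)=\gra$.

Finally, $\lambda$ is principal if and only if all $\delta_v$ vanish and $\gra(\lambda)=O_F$.
\end{proof}

Theorem~\ref{thm:main-intro} follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:formula}.

The \emph{genus} of $(X,\iota)$ is the set of isomorphism classes of superspecial $\calO$-abelian varieties with the same structural invariants $(\mu_v)$. Let $\widehat A$ be the finite adele ring of $A$, and let $\widehat\Lambda$ be the profinite completion of $\Lambda$. For $h\in\widehat A^\times$, let $X_h$ be the $\calO$-abelian variety with a quasi-isogeny to $X$ under which $T_v(X_h)=h_vT_v(X)$ for all $v$.

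\begin{thm}\label{thm:genus}
Let $m\geq1$.
\begin{enumerate}[(i),leftmargin=*]
\item A family of functions $\mu_v:\calT_v\to\Z_{\geq0}$ comes from a superspecial $\calO$-abelian variety of dimension $rdm$ if and only if each $\mu_v$ is $\theta$-invariant and $\sum_t\mu_v(t)=2m$.
\item If $(X,\iota)$ is superspecial of dimension $rdm$, then $h\mapsto X_h$ identifies $A^\times\backslash\widehat A^\times/\widehat\Lambda^\times$ with its genus, and $\grc(X_h)=[\Nrd(h)]\,\grc(X)$.
\item The map $\grc$ from such a genus to $\Cl^+(F)$ is surjective, and it is bijective if $m\geq2$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The conditions are necessary by Theorem~\ref{thm:class}. Conversely, put $n\coloneqq rdm$ and embed $B$ in $\End(E^n)\otimes\Q$. Theorem~\ref{thm:class} and Proposition~\ref{prop:equiv} give a local object $T_v$ with invariant $\mu_v$. If $v\nmid p$, then $T_v\otimes\Q$ is a module over $B_v$. If $v\mid p$, it is an isocrystal of slope $1/2$ with $B_v$-action, which amounts to a module over $B_v\otimes_{\Q_p}D_p^{\mathrm{opp}}$. Both algebras are simple, so $T_v\otimes\Q$ is determined by its dimension. We may thus regard $T_v$ as a lattice in the $v$-component of the rational Tate module or the isocrystal of $E^n$.

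For almost all $\ell$, the Tate module $T_\ell(E^n)$ is $\calO$-stable and $\calT_v$ has a single element for each $v\mid\ell$. At the remaining primes, among which we include $p$, replace the Tate or Dieudonn\'e module of $E^n$ by $\bigoplus_{v\mid\ell}T_v$. This defines an abelian variety isogenous to $E^n$. It is superspecial, it carries an action of $\calO$, and it has the prescribed invariants.

(ii) The members of the genus are $B$-linearly isogenous to $X$, and their local objects are isomorphic to those of $X$ by Theorem~\ref{thm:class}. This gives the double coset description. Choose a multiple $\lambda$ of $\lambda_0$ that is a polarization on both $X$ and $X_h$. The form $\lambda$ on $h_vT_v(X)$ is isometric to the form $h_v^\vee\lambda h_v$ on $T_v(X)$. By \eqref{eq:Pf} and \eqref{eq:nu-Pf}, passing from $X$ to $X_h$ multiplies $\gra(\lambda)$ by the ideal of $\Nrd(h)$.

(iii) The local reduced norms are surjective, so $\grc$ is surjective by (ii). Suppose that $m\geq2$ and $\grc(X_h)=\grc(X_{h'})$. By the norm theorem and Theorem~\ref{thm:local}(iii), we can change $h'$ within its double coset so that $\Nrd(h')=\Nrd(h)$. Strong approximation then gives $h'h^{-1}\in A^\times\cdot h\widehat\Lambda^\times h^{-1}$, so $X_h\simeq X_{h'}$.
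\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count-intro}]
In the quaternion case, $\Lie_v(X)$ determines $\mu_v(x,j)$ for $j>0$. The values $\mu_v(x,0)$, at any $v$, are then determined by $\theta$-invariance and $\sum_t\mu_v(t)=2m$. Conversely, the $\mu_v$ determine the Dieudonn\'e module and hence the Lie algebra. So $\calG$ is the genus of $(X,\iota)$, and parts (ii) and (iii) follow from Theorems~\ref{thm:main} and~\ref{thm:genus}.

By the same theorems, the variety in part (i) exists if and only if every $v$ admits a $\theta$-invariant function of total value $2m$ and defect zero. We distinguish three cases. If $B_v$ is split, take $m$ copies of $\{(0,0),(0,e_v)\}$. If $B_v$ is division and $v\in\Theta$, take $m$ copies of $\{t,t^\vee\}$, where $t=(0,j)$ with $j\not\equiv g_v\pmod2$; here $t^\vee=\theta t$. In both cases the defect is zero. If $B_v$ is division and $v\notin\Theta$, then $\delta_v\geq2\eta_v$ by \eqref{eq:delta}, with equality for $m$ copies of $\{(0,e_v),(1,e_v)\}$. At such a place $\eta_v=0$ if and only if $m$ is even or $g_v$ is odd.
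\end{proof}

\begin{remark}\label{rem:XY}
Assume \eqref{eq:H} in the quaternion case, and let $v\mid p$ be ramified in $B$. For the bilattice $L=\Hom(E,X)$ we have $\Lie(X)=L\otimes_\calR\Lie(E)$. So $\Lie_v(X)$ is a scalar extension of the truncated bimodule of \cite[\S2.1]{XY}. With a suitable labelling of the simple modules, the invariants of Xue and Yang are
\[
 (r_1,r_2,t_1,t_2)=\bigl(\mu_v(0,1),\mu_v(1,1),\mu_v(0,2),\mu_v(1,2)\bigr).
\]
Formula \eqref{eq:delta} gives $\delta_v=|r_1-r_2|$ for odd $g_v$. For even $g_v$ it gives $\delta_v=2|t_1-t_2|+2\eta_v$, where $\eta_v$ is the common parity of $r_1$ and $r_2$. The places split in $B$ have defect zero under \eqref{eq:H}. Thus Theorems~\ref{thm:count-intro} and~\ref{thm:genus}(i) recover \cite[Theorem~1.5]{XY}.
\end{remark}

\begin{eg}
At ramified primes the determinant condition does not force the defect to vanish, even for odd $g_v$. In the quaternion case, suppose that $F$ is cubic, that $p$ is totally ramified in $F$, and that $B$ is ramified at $v\mid p$ with $g_v$ odd. The types
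\[
 (0,1),\quad(0,5),\quad(1,3),\quad(1,3)
\]
form a $\theta$-stable multiset, so they come from a superspecial $\calO$-abelian variety of dimension $12$. Each of the two simple modules occurs six times in its Lie algebra, which is the determinant condition. Nevertheless $\delta_v=1+2+1=4$, and every polarization on it has degree divisible by $p^4$.
\end{eg}

\subsection{Supersingular varieties that are not superspecial}
Theorem~\ref{thm:hasse} holds for all supersingular varieties. To deduce from it that the global obstruction lies in $\Cl^+(F)$, we used that the local Pfaffians can be multiplied by arbitrary units. This can fail outside the superspecial case. Supersingular varieties without principal polarizations are known; see Jiang, Li and Lu \cite[Theorem~4.1]{JLL}. The point of the following example is that it has no local obstruction, while $\Cl^+(\Q)$ is trivial. It uses the familiar construction of Dieudonn\'e modules lying between a superspecial module and its image under $\sfV$, as in \cite{LO}.

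\begin{prop}\label{prop:counter}
Let $p$ be odd. There is a supersingular abelian fourfold $X$ with no principal polarization, although $X[\ell^\infty]$ has a principal quasi-polarization for every prime $\ell$, including $\ell=p$. The same holds for $X^2$ as a $\Mat_2(\Z)$-abelian variety, with $*$ the transpose.
\end{prop}

\begin{proof}
We apply Section~\ref{ss:hasse} to $E^4$, with $B=\Q$ and $\lambda_0$ the product polarization. Let $T_0$ be the Dieudonn\'e module of $E^4$, and let $\Pi$ be a uniformizer of $\calR_p$, so that $\Pi T_0=\sfV T_0$. The forms on $T_0[1/p]$ are the hermitian matrices in $\Mat_4(D_p)$. Choose a nonsquare $u\in\Z_p^\times$, and elements $\alpha_1,\alpha_2\in D_p$ of reduced norms $1/p$ and $u/p$. Put
\[
 \psi\coloneqq\begin{bmatrix}0&\alpha_1\\\bar\alpha_1&0\end{bmatrix}\oplus\begin{bmatrix}0&\alpha_2\\\bar\alpha_2&0\end{bmatrix},\qquad\Pf(\psi)=u/p^2.
\]
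Since $\psi\in\Pi^{-1}\GL_4(\calR_p)$, the dual of $T_0$ for $\psi$ is $\sfV T_0$. So $p\psi$ induces a symplectic form on the four-dimensional space $Q\coloneqq T_0/\sfV T_0$. The operator $\tau\coloneqq\sfV^{-1}\sfF$ defines an $\F_{p^2}$-structure on $Q$, and $\End(T_0)$ acts on $Q$ through $\Mat_4(\F_{p^2})$.

Choose a Lagrangian plane $Y\subset Q$ that lies in no $\F_{p^2}$-rational hyperplane and is stable under no nonscalar element of $\Mat_4(\F_{p^2})$. This is possible, because we are removing finitely many proper closed subsets from the irreducible Lagrangian Grassmannian. For the second condition, note that every line is an intersection of two Lagrangian planes, so that a matrix stabilizing all of them is scalar.

The preimage $T\subset T_0$ of $Y$ is a Dieudonn\'e module, self-dual for $\psi$. It defines an isogeny $X\to E^4$ of degree $p^2$. The form $\psi$ is a principal quasi-polarization of $X[p^\infty]$, and $\lambda_0$ induces one on $X[\ell^\infty]$ for $\ell\neq p$.

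Suppose that $\lambda$ is a principal polarization of $X$. As a quasi-isogeny on $E^4$ it has degree $p^{-4}$, so $\Pf(\lambda)=p^{-2}$ by \eqref{eq:Pf} and positivity. The element $y\coloneqq\psi^{-1}\lambda$ is an automorphism of $T$. It commutes with $\tau$, so it preserves $\sum_{i\geq0}\tau^iT$, which is $T_0$ by the first condition on $Y$. By the second condition, $y$ acts on $Q$ as a scalar $a\in\F_{p^2}$. It then acts on $\sfV T_0/pT_0$ as $a^p$. Its reduced characteristic polynomial is therefore congruent to $(Z-a)^4(Z-a^p)^4$ modulo $p$.

By \eqref{eq:Pf}, this polynomial is the square of the monic polynomial $\Pf(Z\psi-\lambda)/\Pf(\psi)$. The latter is thus integral and congruent to $(Z-a)^2(Z-a^p)^2$. Setting $Z=0$ gives
\[
 u^{-1}=\Pf(\lambda)/\Pf(\psi)\equiv(a^{1+p})^2\pmod p.
\]
As $a^{1+p}\in\F_p$, this contradicts the choice of $u$.

The last assertion follows because the polarizations and quasi-polarizations of $X^2$ compatible with $\Mat_2(\Z)$ are those of the form $\lambda\times\lambda$.
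\end{proof}

\end{document}
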